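# Coded Caching without File Splitting: Subpolynomial Rate over a Single Shared Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coded caching serves $K$ users with a short broadcast, but the known schemes achieve this by cutting each file into many packets. For a fixed ratio of cache size to library size, the best known subpacketization at rate $K^{o(1)}$ is linear in $K$. This is essentially optimal when all files are cached in the same uncoded way. We show that, for general schemes, no splitting is needed. For every memory ratio $\gamma>0$, every $\varepsilon>0$ and all sufficiently large $K$, rate $K^{\varepsilon}$ is achievable with subpacketization one, for any number of files and with zero error. The growth exponent of the optimal rate is therefore zero at every subpacketization level. The delivery resembles that of cyclic multi-antenna caching: unicast messages are superposed, and each interfering message is either nulled or rebuilt from the cache. The caches hold XORs of whole files, while the superposition is computed modulo three.

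## I. Introduction

In the coded caching model of Maddah-Ali and Niesen [1], a server broadcasts to $K$ users, each of which has stored a fraction $\gamma$ of a file library. Any $K$ requests can be met by sending fewer than $1/\gamma$ files' worth of data. The scheme of [1], however, cuts each file into a number of packets $F$ that is exponential in $K$. This number is called the *subpacketization*. Ever since the finite-length analysis in [2], a basic question has been how small the rate can be when $F$ is limited. The question is stated as open in [3].

Multiple antennas ease the difficulty. The cyclic caching scheme of Salehi, Parrinello, Shariatpanahi, Elia and Tölli [4] uses a placement generated by shifts, and sends a sum of separately precoded unicast messages. Each receiver rebuilds some of the interfering messages from its cache, and the beamformers suppress the rest. Because the caches handle only part of the interference, few packets suffice. The scheme needs at least as many antennas as the caching gain, so it does not address the single shared link.

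Our scheme has a similar division of work on the single link. Channel uses take the place of antennas, and receive filters take the place of channel vectors. A receiver that can rebuild a message can subtract it whatever arithmetic was used to superpose the messages. The caches and the beamformers may therefore work over different fields. We use this freedom to remove file splitting altogether, at a subpolynomial cost in rate.

### A. Prior Work

*1) Subpacketization on the shared link:* Most low-subpacketization schemes cache the same packet indices of every file and are described by placement delivery arrays (PDAs) [5]; see also [6], [7]. Shanmugam, Tulino and Dimakis [8] used the graphs of Alon, Moitra and Sudakov [9] to reach rate $K^\varepsilon$ with $F=K$, for every fixed $\gamma,\varepsilon>0$. Linear subpacketization remains the target of recent constructions [10], [11], and lower bounds for PDAs are given in [3], [6]. With at least $K$ files, every scheme of this kind has rate at least $(1-\gamma)K/F$, as we recall in Section IV.

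Coded placement was used in [12] to lower the subpacketization at constant rate, although it remains exponential. When the file size is unlimited, coded placement improves the rate by a factor of at most about two [13].

*2) Sharing interference between caches and beamformers:* Lampiris and Elia [14] gave identical caches to groups of users and separated the members of each group by zero-forcing. Cyclic caching [4] obtains small subpacketization when the antennas outnumber the caching gain. In both works the nulling is supplied by physical antennas.

*3) Coding over two characteristics:* Lubetzky and Stav [15] showed that reading bits as elements of another field can greatly shorten an index code. The polynomials of Barrington, Beigel and Rudich [16] give the matching vector families of Grolmusz [17], which underlie short locally decodable codes and two-server private information retrieval [18], [19]. Our change of field comes from these works. We also use the duality between index codes and codes with prescribed recovery sets [20], [21].

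### B. Our Contribution

We prove that rate $K^{o(1)}$ is achievable with $F=1$ at every fixed memory ratio. This determines the polynomial order of the optimal rate for every subpacketization level. Compared with [8], the rate guarantee is the same and the subpacketization falls from $K$ to $1$.

A direct use of matching vectors would force each user to cache almost the whole library, as Section III-E illustrates. The main new ingredient, Lemma 2, removes this cost. It gives a binary code of rate close to one whose recovery sets are aligned with short linear hashes of the user identities.

The result is asymptotic. We do not obtain a constant rate, and the scheme requires a very large $K$.

### C. Structure and Notation

We write $[n]=\{1,\dots,n\}$, and $\mathbf 1\{\cdot\}$ for an indicator. For a word or matrix $\sigma$, we let $\sigma_I$ denote the letters or rows indexed by $I$. For a vector $\mathbf z$, we put $z_I=\prod_{i\in I}z_i$, with $z_\emptyset=1$. Constants in $O(\cdot)$ depend only on $\gamma$ and $\varepsilon$.

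Section II gives the model and Section III the scheme. Section IV compares it with earlier schemes, and Section V concludes. The building blocks are proved in the Appendix.

## II. System Model

### A. Network Setup

A server holds $N$ files of $f$ bits each and reaches $K$ users over an error-free shared link. In the placement phase, user $k$ stores a function $\mathcal Z(k)$ of the library, of at most $\gamma Nf$ bits, where $0<\gamma<1$. In the delivery phase, user $k$ requests a file $W(k)$, and the server broadcasts at most $Rf$ bits. Every user must recover its file exactly, for all file contents and all requests. We call $R$ the *rate*. As in [1], [8], the requests are known to all users during delivery.

A scheme has *subpacketization* $F$ if it is a scheme for files of $F$ bits. For longer files, each file is cut into $F$ equal packets, and the scheme is run in parallel on every bit position of the packets. A scheme with $F=1$ thus works for every $f$ and treats all bits of a file alike. From now on, a packet is one bit.

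### B. Building the Transmission Vectors

Each transmission is a vector

$$
\mathbf x=\sum_{j\in[K]}\mathbf w(j)\,\overline{X(j)}\ \in\mathbb F_3^{L}. \tag{1}
$$

Here $X(j)\in\mathbb F_2$ is an XOR of packets, intended for user $j$. The bar means that this bit is read as $0$ or $1$ in $\mathbb F_3$. We call $\mathbf w(j)\in\mathbb F_3^L$ a beamformer. User $k$ applies a filter $\mathbf h(k)\in\mathbb F_3^L$ and obtains $\langle \mathbf h(k),\mathbf x\rangle$.

This is the unicast signal model of [4] with $L$ virtual antennas. Here the antennas must be paid for, since sending $\mathbf x$ takes $2L$ bits.

## III. Coded Caching with Subpacketization One

**Theorem 1.** *For every $\gamma\in(0,1)$ and $\varepsilon>0$ there is a $K_0$ such that, for all $K\ge K_0$ and all $N$, rate $K^\varepsilon$ is achievable with memory ratio $\gamma$ and subpacketization $1$. Every cached item is an XOR of whole files.*

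*Proof.* Section III-A states four building blocks. Sections III-B to III-F use them to construct and verify a scheme with a small number of packets per file. Section III-G counts the transmissions and reduces the subpacketization to one. ∎

**Remark 1.** Let $R^*_F(K,\gamma)$ be the optimal rate with subpacketization $F$, in the worst case over $N$. A single user already forces $R^*_F\ge1-\gamma$, and running a scheme in parallel gives $R^*_F\le R^*_1$. Theorem 1 therefore shows that $\log R^*_F(K,\gamma)/\log K\to0$, uniformly in $F$.

### A. Building Blocks

The first lemma is standard [16]. It will decide which interference is nulled and which is rebuilt.

**Lemma 1.** *Let $q>1$ be a power of $p\in\{2,3\}$, and let $\ell\geq1$. There is a multilinear polynomial over $\mathbb F_p$, of degree less than $q$, whose value at $\mathbf z\in\{0,1\}^\ell$ is $1$ if $q$ divides the number of zeros of $\mathbf z$, and $0$ otherwise.*

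The second lemma provides the parities that the users will store.

**Lemma 2.** *Let $e\ge1$ be an integer and let $\eta\in(0,1)$. There exist*

- *a power $q_3>1$ of three and an integer $D$ with $1\le D\le\eta\ell$, where $\ell=eq_3$;*
- *a finite nonempty set $\mathcal A$ and, for each $a\in\mathcal A$, an invertible matrix over $\mathbb F_3$ of order $G=D+\ell$, with first $D$ rows $\mathbf T_a$ and last $\ell$ rows $\mathbf B_a$;*
- *a binary matrix $\mathbf C$ with columns indexed by $\mathcal A$ and at most $\eta|\mathcal A|$ rows,*

*with the following property. For each $a\in\mathcal A$ and each $I\subseteq[\ell]$ with $|I|\le e$, there is a set $\mathcal R(a,I)\subseteq\mathcal A\setminus\{a\}$ such that*

1. *the indicator vector of $\{a\}\cup\mathcal R(a,I)$ lies in the row space of $\mathbf C$ over $\mathbb F_2$;*
2. *for every $b\in\mathcal R(a,I)$, the rows of $(\mathbf B_a)_I$ lie in the row space of $\mathbf T_b$.*

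The third lemma is a form of the constructions in [8], [9], written in terms of shifts.

**Lemma 3.** *Let $\eta,\theta\in(0,1)$, and let $\mathcal T$ be a set of sufficiently large size $d$. There are finite subsets $\mathcal P,\mathcal Y$ of an abelian group, and a shift $s_t$ and a set $\mathcal M_t\subseteq\mathcal P$ for each $t\in\mathcal T$, such that, with $P=|\mathcal P|$,*

$$
d\le P\le d^3,\qquad |\mathcal Y|\le d^\theta P,\qquad |\mathcal M_t|\ge(1-\eta)P,\qquad \mathcal M_t+s_t\subseteq\mathcal Y,
$$

*and*

$$
x+s_t-s_{t'}\notin\mathcal M_t\qquad\text{whenever } x\in\mathcal M_t \text{ and } t'\ne t. \tag{2}
$$

The last lemma lets several copies of this placement share one short schedule.

**Lemma 4.** *Let $\eta<1/2$, let $\mathcal A$ be a set of size $A\geq 2$, and apply Lemma 3 with $\theta=1/A$. There is a set $\mathcal S\subseteq\mathcal Y^{\mathcal A}$ of at most $\lceil 2APd/\eta^A\rceil$ tuples with the following property. For every $(t_a)\in\mathcal T^{\mathcal A}$, there is a subset of $\mathcal S$, of size between $(1-2\eta)P$ and $P$, such that*

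1. *each of its tuples $\mathbf y$ satisfies $y_a-s_{t_a}\in\mathcal M_{t_a}$ for all $a$;*
2. *any two of its tuples differ in every coordinate.*

We now fix the parameters. Put $\eta=\min\{\gamma/6,\varepsilon/7\}$. Choose a power of two $q_2$ with $e=q_2-1\ge1/\eta$. Apply Lemma 2 to $e$ and $\eta$, and put $A=|\mathcal A|$. Since $\mathbf C$ has at least one row, $A\ge1/\eta\ge2$. None of these objects depends on $K$.

Let $r$ be the least integer with $3^{Gr}\ge K$, and give the users distinct identities $\mathbf U_k\in\mathbb F_3^{G\times r}$. For each $a\in\mathcal A$, define the *tag* and the *name* of user $k$ by

$$
t_a(k)=\mathbf T_a\mathbf U_k,\qquad \sigma_a(k)=\mathbf B_a\mathbf U_k .
$$

Tags lie in $\mathcal T=\mathbb F_3^{D\times r}$, which has size $d=3^{Dr}$. A name is a word of length $\ell$ over the alphabet $\Sigma=\mathbb F_3^r$. For each $a$, the tag and the name together determine the user.

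For large $K$, we may apply Lemmas 3 and 4 to $\mathcal T$. We call the tuples in $\mathcal S$ *rounds*. Let $\mathcal S_k\subseteq\mathcal S$ be the subset that Lemma 4 gives for the tags $(t_a(k))_{a\in\mathcal A}$.

### B. Cache Placement

Split every file $W$ into $AP$ packets $W[a,x]$, with $a\in\mathcal A$ and $x\in\mathcal P$. Set $W[a,x]=0$ for $x\notin\mathcal P$. For each round $\mathbf y\in\mathcal S_k$, define the vector $\mathbf v_{k,\mathbf y}(W)\in\mathbb F_2^{\mathcal A}$ by

$$
\mathbf v_{k,\mathbf y}(W)[a]=W[a,\;y_a-s_{t_a(k)}]. \tag{3}
$$

We call the packets in (3) the *targets* of user $k$. For every file $W$, user $k$ stores

1. all packets of $W$ that are not among its targets;
2. the parities $\mathbf C\,\mathbf v_{k,\mathbf y}(W)$, for every $\mathbf y\in\mathcal S_k$.

By Lemma 4, the targets are distinct packets, and each file contains at least $(1-2\eta)AP$ of them. The first item therefore takes at most $2\eta AP$ bits per file. The second takes at most $\eta A|\mathcal S_k|\le\eta AP$ bits. In total, each user stores at most a fraction $3\eta$ of each file.

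### C. Content Delivery

Let

$$
\varphi(\mathbf z)=\sum_{|I|\le e}c_Iz_I,\qquad \psi(\mathbf z)=\sum_{|I|<q_3}c'_Iz_I
$$

be the polynomials in $\ell$ variables that Lemma 1 gives for $q_2$ and $q_3$. Their coefficients lie in $\mathbb F_2$ and $\mathbb F_3$, respectively. Both equal $1$ at the all-ones vector. Since $\ell<q_2q_3$, no integer in $[\ell]$ is divisible by both $q_2$ and $q_3$. Hence

$$
\varphi(\mathbf z)=0\ \text{ or }\ \psi(\mathbf z)=0\qquad\text{for every other }\mathbf z\in\{0,1\}^\ell. \tag{4}
$$

Let $\mathbf z_a(j,k)\in\{0,1\}^\ell$ mark the positions at which the names $\sigma_a(j)$ and $\sigma_a(k)$ agree. In Section III-F we construct filters and beamformers with

$$
\langle\mathbf h_a(k),\mathbf w_a(j)\rangle=\mathbf 1\{t_a(j)=t_a(k)\}\;\psi\big(\mathbf z_a(j,k)\big). \tag{5}
$$

By the second property in Lemma 2, for each $b\in\mathcal R(a,I)$ there is a matrix $\boldsymbol\Lambda_{a,I,b}$ with $(\mathbf B_a)_I=\boldsymbol\Lambda_{a,I,b}\mathbf T_b$. Therefore

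$$
\sigma_a(k)_I=\boldsymbol\Lambda_{a,I,b}\,t_b(k)\qquad\text{for every user }k. \tag{6}
$$

For each round $\mathbf y\in\mathcal S$ and each $a\in\mathcal A$, the message for user $j$ is the following sum over $\mathbb F_2$:

$$
X_{\mathbf y,a}(j)=\sum_{|I|\le e}c_I\sum_{b\in\mathcal R(a,I)}\ \sum_{\substack{t\in\mathcal T\\ \boldsymbol\Lambda_{a,I,b}\,t=\sigma_a(j)_I}}W(j)[b,\;y_b-s_t]. \tag{7}
$$

When $I=\emptyset$, the innermost sum runs over all of $\mathcal T$. The server sends

$$
\mathbf x_{\mathbf y,a}=\sum_{j\in[K]}\mathbf w_a(j)\,\overline{X_{\mathbf y,a}(j)}\qquad\text{for all }\mathbf y\in\mathcal S,\ a\in\mathcal A. \tag{8}
$$

### D. Decoding at the Receiver

Fix a user $k$, a round $\mathbf y\in\mathcal S_k$ and an index $a\in\mathcal A$. For two XORs of packets, write $X\equiv X'$ if $X+X'$ is an XOR of items in $\mathcal Z(k)$.

**Lemma 5.** *For every user $j$, including $j=k$,*

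$$
X_{\mathbf y,a}(j)\equiv\varphi\big(\mathbf z_a(j,k)\big)\cdot\mathbf v_{k,\mathbf y}(W(j))[a]. \tag{9}
$$

*Proof.* Write $\mathbf v=\mathbf v_{k,\mathbf y}(W(j))$ and $\mathbf z=\mathbf z_a(j,k)$. Consider the innermost sum in (7).

Suppose that $t\ne t_b(k)$. Since $y_b-s_{t_b(k)}\in\mathcal M_{t_b(k)}$, property (2) gives $y_b-s_t\notin\mathcal M_{t_b(k)}$. Every target of user $k$ with first index $b$ has its second index in $\mathcal M_{t_b(k)}$. So the term for $t$ is either zero or a cached packet.

The term for $t=t_b(k)$ equals $\mathbf v[b]$. By (6), it occurs in the sum exactly when $\sigma_a(k)_I=\sigma_a(j)_I$, that is, when $z_I=1$. This condition does not depend on $b$. Hence

$$
X_{\mathbf y,a}(j)\equiv\sum_{|I|\le e}c_Iz_I\sum_{b\in\mathcal R(a,I)}\mathbf v[b].
$$

User $k$ stores $\mathbf C\mathbf v$. By the first property in Lemma 2, $\sum_{b\in\mathcal R(a,I)}\mathbf v[b]\equiv\mathbf v[a]$ for every $I$. This gives (9). ∎

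User $k$ now filters the transmission. By (5), it obtains

$$
\langle\mathbf h_a(k),\mathbf x_{\mathbf y,a}\rangle=\overline{X_{\mathbf y,a}(k)}+\sum_{j\ne k}\langle\mathbf h_a(k),\mathbf w_a(j)\rangle\,\overline{X_{\mathbf y,a}(j)} .
$$

Each $j\ne k$ falls under one of two cases.

1. If $\langle\mathbf h_a(k),\mathbf w_a(j)\rangle=0$, the message is nulled.
2. Otherwise, (5) gives $t_a(j)=t_a(k)$ and $\psi(\mathbf z_a(j,k))\ne0$. Distinct users with equal tags have different names, so (4) gives $\varphi(\mathbf z_a(j,k))=0$. By Lemma 5, user $k$ can compute the bit $X_{\mathbf y,a}(j)$ from its cache. It then subtracts the corresponding term over $\mathbb F_3$.

User $k$ is left with the bit $X_{\mathbf y,a}(k)$. Lemma 5 with $j=k$ then yields the target $\mathbf v_{k,\mathbf y}(W(k))[a]$. Repeating this for all $\mathbf y\in\mathcal S_k$ and $a\in\mathcal A$ gives every target in $W(k)$. All other packets of $W(k)$ are cached, so the user recovers its file.

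### E. An Example

The following simplified setting shows the two cases above and the purpose of Lemma 2. It is not used in the proof.

**Example 1.** Let the users be words of length five, and use the moduli $2$ and $3$, so that $\varphi(\mathbf z)=z_1+\dots+z_5$. Give each file five parts, and let the tag of a user in part $i$ be its $i$-th letter. In each round, the message for user $j$ is the XOR of the five packets selected by its tags. The filtered gain between two users is $\psi(\mathbf z)$.

Let $v_1,\dots,v_5$ be the targets of user $k$ in $W(j)$, in one of its rounds. The uncached packets in the message for user $j$ add up to $\sum_i z_iv_i$. If user $k$ stores the four parities $v_1+v_i$, this sum reduces to $\varphi(\mathbf z)v_1$. Table I shows the outcome.

**Table I.** Treatment of the message for user $j$ at user $k$ in Example 1.

| Hamming distance of $j$ and $k$ | $\varphi$ | $\psi$ | Outcome |
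|---|---|---|---|
| 0 | 1 | 1 | desired message |
| 1, 5 | 0 | 0 | nulled |
| 2, 4 | 1 | 0 | nulled |
| 3 | 0 | 1 | rebuilt from the cache |

Here a user stores four parities for every five targets. Shorter beamformers call for a polynomial $\varphi$ with more monomials, and the stored fraction then tends to one. Lemma 2 replaces each single packet by a sum over a recovery set. All the required equalities then follow from only $\eta A$ parities on $A$ targets.

### F. Beamformer Design

Index the coordinates of a transmission by triples $(t,I,\tau)$, where $t\in\mathcal T$, $I\subseteq[\ell]$, $|I|<q_3$ and $\tau\in\Sigma^I$. Define

$$
\begin{aligned}
\mathbf h_a(k)[t,I,\tau]&=\mathbf 1\{t=t_a(k),\ \tau=\sigma_a(k)_I\},\\
\mathbf w_a(j)[t,I,\tau]&=c'_I\,\mathbf 1\{t=t_a(j),\ \tau=\sigma_a(j)_I\}.
\end{aligned}
$$

If the two tags differ, these vectors have disjoint supports. If the tags are equal, a set $I$ contributes $c'_I$ to the inner product exactly when the names agree on $I$. This proves (5). The number of coordinates satisfies

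$$
L\le 2^\ell\, d\,|\Sigma|^{q_3}. \tag{10}
$$

### G. Further Reduction in Subpacketization

We first count the transmitted bits. The choice of $r$ gives $3^{Gr}<3^GK=O(K)$. Also, $D\le\eta G$ and $q_3=\ell/e\le\eta G$. Therefore

$$
d=O(K^\eta),\qquad |\Sigma|^{q_3}=O(K^\eta).
$$

Lemmas 3 and 4 now give $P=O(K^{3\eta})$ and $|\mathcal S|=O(K^{4\eta})$, and (10) gives $L=O(K^{2\eta})$. The whole broadcast (8) has

$$
2LA|\mathcal S|=O(K^{6\eta}) \tag{11}
$$

bits. Since $\eta\le\varepsilon/7$, both this number and $AP$ are at most $K^\varepsilon$ once $K$ exceeds a threshold that depends only on $\gamma$ and $\varepsilon$.

Now let the library consist of $N$ files of one bit each. If $N<AP$, the server sends the whole library, at rate less than $K^\varepsilon$.

Otherwise, group the files into $\lceil N/(AP)\rceil$ blocks of $AP$ files, padding the last block with zeros. Run the scheme above with the blocks in the role of files and the files in the role of packets. Each user requests the block that contains its file. By (11), the broadcast has at most $K^\varepsilon$ bits. Each cache holds at most

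$$
3\eta AP\,\lceil N/(AP)\rceil\le6\eta N\le\gamma N
$$

bits, each of which is an XOR of files. This completes the proof of Theorem 1.

## IV. Complexity and Performance Analysis

### A. Comparison with Earlier Schemes

Suppose that every user caches the same packet indices from all files, without coding, and that $N\ge K$. A standard argument then gives

$$
R\ge(1-\gamma)K/F \tag{12}
$$

for any delivery method. Indeed, some packet index is missed by at least $(1-\gamma)K$ users. Let these users request distinct files, and fix the values of all packets with other indices. Their caches are now constant, so the broadcast alone must determine one independent packet for each of them.

Table II compares the schemes. At any fixed $F$, the bound (12) is linear in $K$. Theorem 1 thus improves on every PDA scheme by a factor of $K^{1-o(1)}$. In contrast, coded placement gains only a constant factor when $F$ is unlimited [13].

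**Table II.** Shared-link schemes with $\gamma=1/q$ fixed and $K$ large.

| Scheme | Placement | Subpacketization | Rate |
|---|---|---|---|
| Maddah-Ali and Niesen [1] | uncoded | $\binom{K}{K/q}$ | less than $q-1$ |
| Yan et al. [5] | uncoded | $q^{K/q-1}$ | $q-1$ |
| Cheng et al. [12] | coded within files | $q^{K/(q+1)}$ | $q-1$ |
| Shanmugam et al. [8] | uncoded | $K$ | $K^\varepsilon$ |
| Theorem 1 | XORs of whole files | $1$ | $K^\varepsilon$ |

### B. Complexity

Each cached item involves only the files of one block, so it is an XOR of at most $K^\varepsilon$ files. The beamformers and filters do not depend on the requests. The only nonlinear operation is the reading of a bit as an element of $\mathbb F_3$.

The hidden constants are very large. The set $\mathcal A$ grows quickly as $\gamma$ and $\varepsilon$ decrease, and the schedule length contains the factor $\eta^{-A}$. The schedule is also obtained by a probabilistic argument, although the resulting scheme is deterministic. Theorem 1 is therefore a statement about fundamental limits and gives no benefit at practical values of $K$.

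## V. Conclusion and Future Work

We showed that a single shared link supports a coded caching gain of $K^{1-o(1)}$ without file splitting, at every fixed memory ratio. The scheme divides the interference between nulling and cache-aided cancellation, as in cyclic caching, and carries out the two tasks over different fields.

The exact growth of the optimal rate at $F=1$ is not determined here. Our result also leaves open whether a constant rate is possible with polynomial subpacketization. A smaller code in Lemma 2 would be a first step toward moderate values of $K$.

## Appendix

### A. Proof of Lemma 1

Let $\Delta$ be the number of zeros of $\mathbf z$. Then $\binom{\Delta}{i}$ is the $i$-th elementary symmetric polynomial in $1-z_1,\dots,1-z_\ell$. Take

$$
\sum_{i=0}^{q-1}(-1)^i\binom{\Delta}{i}.
$$

This equals $1$ for $\Delta=0$, and $(-1)^{q-1}\binom{\Delta-1}{q-1}$ for $\Delta\ge1$. The sign is $1$ in $\mathbb F_p$. By Lucas' theorem, the binomial coefficient is $1$ modulo $p$ if $q$ divides $\Delta$, and $0$ otherwise. ∎

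### B. Proof of Lemma 2

*1) Matching vectors.* Put $c=\lceil3e/\eta\rceil$. Following [17], we construct integers $\rho\ge2$ and $n\ge(c\rho)^c$, and vectors $u_i,v_i\in\mathbb F_3^\rho$ and $u'_i,v'_i\in\mathbb F_2^\rho$ for $i\in[n]$, such that

$$
\begin{aligned}
&\langle u_i,v_i\rangle=1\ \text{ and }\ \langle u'_i,v'_i\rangle=1&&\text{for all } i,\\
&\langle u_i,v_l\rangle=0\ \text{ or }\ \langle u'_i,v'_l\rangle=0&&\text{for } i\ne l.
\end{aligned}\tag{13}
$$

Choose $\kappa$ with $2^\kappa\ge c+1$, and put $\ell_0=6^\kappa-1$. Identify $[n]$ with the words of length $\ell_0$ over an alphabet of size $h$. Apply Lemma 1, with moduli $3^\kappa$ and $2^\kappa$, to the agreement pattern of two words. Both polynomials equal $1$ for equal words, and at least one of them vanishes for distinct words.

As in Section III-F, each polynomial is the inner product of a vector determined by the first word and a vector determined by the second. The coordinates are pairs consisting of a set of positions and a subword. After padding with zeros, all these vectors have length $\rho=2^{\ell_0}h^{3^\kappa}$. Since $n=h^{\ell_0}$ and $\ell_0>c\,3^\kappa$, we have $n\ge(c\rho)^c$ for large $h$. Fix such an $h$.

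*2) Parameters.* Put $D=(\rho-1)e$. Let $q_3$ be the least power of three with $q_3\ge\rho/\eta$, and put $\ell=eq_3$ and $G=D+\ell$. Then $D\le\eta\ell$ and $\ell\le c\rho$. Since $\rho/\eta\le c\rho$ and $e+1\le c$,

$$
\ell^e\rho/\eta\le(c\rho)^{e+1}\le n. \tag{14}
$$

*3) Local changes of basis.* Identify row vectors of length $D+e=\rho e$ with elements of $(\mathbb F_3^\rho)^e$. For $l\in[n]$, define a square matrix $\mathbf M_l$ of this order as follows. Its first $D$ rows are a basis of $(v_l^\perp)^e$. Its last $e$ rows are

$$
(u_l,0,\dots,0),\ \dots,\ (0,\dots,0,u_l).
$$

The matrix is invertible because $\langle u_l,v_l\rangle=1$. It also has the following property.

$(\ast)$ If $\langle u_i,v_l\rangle=0$, then the last $e$ rows of $\mathbf M_i$ lie in the span of the first $D$ rows of $\mathbf M_l$.

Let $\mathcal I$ be the family of $e$-element subsets of $[\ell]$. For $I\in\mathcal I$, let $\mathbf M_l^I\in GL_G(\mathbb F_3)$ act as $\mathbf M_l$ on the coordinates $[D]\cup(D+I)$, taken in increasing order, and as the identity on the other coordinates.

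*4) The code.* Let

$$
\mathcal A=GL_G(\mathbb F_3)\times[n]^{\mathcal I}.
$$

The invertible matrix attached to $a=(\mathbf G,\lambda)$ is $\mathbf G$.

Fix $I\in\mathcal I$. A matrix $\mathbf G_0\in GL_G(\mathbb F_3)$, together with a choice of $\lambda_{I'}$ for all $I'\ne I$, determines an *$I$-class* $\{a_1,\dots,a_n\}$. The element $a_l$ has matrix $\mathbf M_l^I\mathbf G_0$, has $\lambda_I=l$, and has the chosen values in the other entries of $\lambda$. An element $(\mathbf G,\lambda)$ lies in exactly one $I$-class, since necessarily $\mathbf G_0=(\mathbf M^I_{\lambda_I})^{-1}\mathbf G$. So the $I$-classes partition $\mathcal A$ into $|\mathcal A|/n$ sets.

For every $I\in\mathcal I$ and every $I$-class, give $\mathbf C$ a group of $\rho$ rows. Within these rows, column $a_l$ equals $v'_l$, and the columns outside the class are zero. By (14), the total number of rows is

$$
|\mathcal I|\,\rho\,|\mathcal A|/n\le\eta|\mathcal A|.
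$$

*5) Recovery sets.* Let $I\in\mathcal I$, and write $a=a_i$ within its $I$-class. Define

$$
\mathcal R(a,I)=\{a_l:\ l\ne i,\ \langle u'_i,v'_l\rangle=1\}.
$$

Combine the $\rho$ rows of this class using the entries of $u'_i$ as coefficients. The result has entry $\langle u'_i,v'_l\rangle$ at $a_l$ and is zero outside the class. It is therefore the indicator vector of $\{a\}\cup\mathcal R(a,I)$. This proves the first property.

If $a_l\in\mathcal R(a,I)$, then (13) gives $\langle u_i,v_l\rangle=0$. Let $\mathbf V$ consist of the rows of $\mathbf G_0$ indexed by $[D]\cup(D+I)$. Then $(\mathbf B_a)_I$ consists of the last $e$ rows of $\mathbf M_i\mathbf V$, and $\mathbf T_{a_l}$ consists of the first $D$ rows of $\mathbf M_l\mathbf V$. The second property now follows from $(\ast)$.

Finally, if $|I|<e$, use the recovery set of any member of $\mathcal I$ that contains $I$. ∎

### C. Proof of Lemma 3

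We place the shifts on a sphere, as in [22], and then use concentration, as in [9].

Choose an odd integer $q=2J+1\ge81$ with $q^{\theta/3}\ge2$. Let $m$ be the least integer with $q^m\ge d^2$. In $\mathbb Z^m$, put

$$
\mathcal P=\{-J,\dots,J\}^m,\qquad\mathcal Y=\{-2J,\dots,2J\}^m .
$$

For $d\ge q$ we have $d^2\le P=q^m\le d^3$. Also, $|\mathcal Y|/P\le2^m\le P^{\theta/3}\le d^\theta$.

Some sphere about the origin contains at least $q^m/(mJ^2+1)$ points of $\mathcal P$. An integer vector of squared length at most $m$ has $\ell_1$-norm at most $m$, so there are at most $2^m\binom{2m}{m}\le8^m$ such vectors. A greedy choice therefore gives points on this sphere whose pairwise squared distances exceed $m$. For large $d$, the number of these points is at least

$$
\frac{q^m}{8^m(mJ^2+1)}\ge(q/9)^m\ge q^{m/2}\ge d .
$$

Take $d$ of them as the shifts $s_t$, and put

$$
\mathcal M_t=\{x\in\mathcal P:\ |\langle x,s_t\rangle|\le m/4\}.
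$$

Then $\mathcal M_t+s_t\subseteq\mathcal Y$. For uniform $x\in\mathcal P$, the variable $\langle x,s_t\rangle$ has mean zero and variance at most $mJ^4$. Chebyshev's inequality gives $|\mathcal M_t|\ge(1-16J^4/m)P$, which is at least $(1-\eta)P$ for large $d$.

Finally, let $x\in\mathcal M_t$ and $t'\ne t$. The shifts have equal lengths, so

$$
\langle x+s_t-s_{t'},s_t\rangle=\langle x,s_t\rangle+\tfrac12\|s_t-s_{t'}\|^2>-\tfrac m4+\tfrac m2=\tfrac m4 .
$$

This proves (2). ∎

### D. Proof of Lemma 4

Call a product $\prod_{a\in\mathcal A}\mathcal Y_a$ a *box* if each $\mathcal Y_a$ has at least $\eta P$ elements and is contained in $\mathcal M_t+s_t$ for some $t$, which may depend on $a$. Since $d\le P$, there are at most $(d\,2^P)^A\le4^{AP}$ boxes.

A uniform element of $\mathcal Y^{\mathcal A}$ falls in a given box with probability at least $(\eta P/|\mathcal Y|)^A\ge\eta^A/d$. Draw $\lceil2APd/\eta^A\rceil$ such elements independently. A given box is missed with probability at most $\exp(-2AP)<4^{-AP}$. Some outcome $\mathcal S$ therefore meets every box.

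Given $(t_a)$, select tuples from $\mathcal S$ one at a time. As long as fewer than $(1-2\eta)P$ tuples have been selected, each set $\mathcal M_{t_a}+s_{t_a}$ has at least $\eta P$ elements not yet used in coordinate $a$. These unused elements form a box, and we select a tuple of $\mathcal S$ that lies in it. The process ends with $\lceil(1-2\eta)P\rceil\le P$ tuples, which have both required properties. ∎

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[2] K. Shanmugam, M. Ji, A. M. Tulino, J. Llorca, and A. G. Dimakis, "Finite-length analysis of caching-aided coded multicasting," *IEEE Trans. Inf. Theory*, vol. 62, no. 10, 2016.

[3] M. Cheng, Y. Huang, Y. Wu, and J. Wang, "Fundamental limits of coded caching with fixed subpacketization," arXiv:2510.22145, 2025.

[4] M. Salehi, E. Parrinello, S. P. Shariatpanahi, P. Elia, and A. Tölli, "Low-complexity high-performance cyclic caching for large MISO systems," arXiv preprint, Sep. 2020.

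[5] Q. Yan, M. Cheng, X. Tang, and Q. Chen, "On the placement delivery array design for centralized coded caching scheme," *IEEE Trans. Inf. Theory*, vol. 63, no. 9, 2017.

[6] C. Shangguan, Y. Zhang, and G. Ge, "Centralized coded caching schemes: A hypergraph theoretical approach," *IEEE Trans. Inf. Theory*, vol. 64, no. 8, 2018.

[7] L. Tang and A. Ramamoorthy, "Coded caching schemes with reduced subpacketization from linear block codes," *IEEE Trans. Inf. Theory*, vol. 64, no. 4, 2018.

[8] K. Shanmugam, A. M. Tulino, and A. G. Dimakis, "Coded caching with linear subpacketization is possible using Ruzsa-Szemerédi graphs," in *Proc. IEEE ISIT*, 2017; arXiv:1701.07115.

[9] N. Alon, A. Moitra, and B. Sudakov, "Nearly complete graphs decomposable into large induced matchings and their applications," in *Proc. ACM STOC*, 2012.

[10] Y. Yang, M. Cheng, K. Wan, and G. Caire, "A new construction structure on coded caching with linear subpacketization: Non-half-sum Latin rectangle," arXiv:2601.10505, 2026.

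[11] J. Wang, G. Pang, M. Cheng, J. Wu, and X. Cao, "Coded caching with linear subpacketization via Hamming distance and linear codes," arXiv:2611.37824, 2026.

[12] M. Cheng, J. Li, X. Tang, and R. Wei, "Linear coded caching scheme for centralized networks," arXiv:1810.06017, 2018.

[13] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019.

[14] E. Lampiris and P. Elia, "Adding transmitters dramatically boosts coded-caching gains for finite file sizes," *IEEE J. Sel. Areas Commun.*, vol. 36, no. 6, 2018.

[15] E. Lubetzky and U. Stav, "Nonlinear index coding outperforming the linear optimum," *IEEE Trans. Inf. Theory*, vol. 55, no. 8, 2009.

[16] D. A. M. Barrington, R. Beigel, and S. Rudich, "Representing Boolean functions as polynomials modulo composite numbers," *Comput. Complexity*, vol. 4, 1994.

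[17] V. Grolmusz, "Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs," *Combinatorica*, vol. 20, no. 1, 2000.

[18] K. Efremenko, "3-query locally decodable codes of subexponential length," *SIAM J. Comput.*, vol. 41, no. 6, 2012.

[19] Z. Dvir and S. Gopi, "2-server PIR with subpolynomial communication," *J. ACM*, vol. 63, no. 4, 2016.

[20] A. Mazumdar, "Storage capacity of repairable networks," *IEEE Trans. Inf. Theory*, vol. 61, no. 11, 2015.

[21] K. Shanmugam and A. G. Dimakis, "Bounding multiple unicasts through index coding and locally repairable codes," in *Proc. IEEE ISIT*, 2014.

[22] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Natl. Acad. Sci. USA*, vol. 32, no. 12, 1946.
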